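\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Choquard approximation for the mean-field polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Griesemer, Schmid and Schneider proved that the Choquard equation approximates the mean-field polaron in the weak-coupling limit $\eps \to 0$, with an error of order $\eps$. We give a short, self-contained proof of their theorem, in the same norms and under the same hypotheses. A change of unknown turns the polaron system into a semilinear equation whose linear flow is isometric and whose nonlinearity does not contain $\eps$. Existence on the whole time interval and the error bound then follow from one application of Banach's fixed point theorem.
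\end{abstract}

\section{Introduction}

The mean-field polaron \cite{BNRS} models an electron in a polarizable medium that oscillates with frequency $1/\eps$. The wave function $u(x,t) \in \mathbb{C}$ and the polarization potential $v(x,t) \in \R$, where $x \in \R^3$, obey
\begin{align}
i\partial_t u &= -\Delta u + vu, \label{p1}\\
\eps^2 \partial_t^2 v &= -v + \Delta^{-1}|u|^2, \label{p2}
\end{align}
with $\Delta^{-1}\rho = -(4\pi|\cdot|)^{-1} * \rho$. For small $\eps$ the medium should follow the electron almost without delay. Setting $\eps = 0$ gives the Choquard equation
\begin{equation} \label{choquard}
i\partial_t U = -\Delta U + VU, \qquad V = \Delta^{-1}|U|^2.
\end{equation}
The purpose of this note is to give a simpler proof of the following theorem of Griesemer, Schmid and Schneider \cite[Theorem~1.1]{GSS}, which justifies this step. In its statement, $\norm{v}_Y = \norm{v}_{L^\infty} + \norm{\Delta v}_{L^2} + \norm{\Delta v}_{L^1}$.

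\begin{theorem} \label{thm:intro}
Let $U \in C([0,T_0],H^4(\R^3))$ and $V$ solve \eqref{choquard}, and let $C_1 > 0$. There are $C_2, \eps_0 > 0$ such that, for $0 < \eps \le \eps_0$, every solution of \eqref{p1}--\eqref{p2} with
\[
\norm{u(0)-U(0)}_{H^2} + \norm{v(0)-V(0)}_Y \le C_1\eps, \qquad \norm{\partial_t v(0)}_Y \le C_1
\]
exists on $[0,T_0]$ and satisfies
\[
\norm{u(t)-U(t)}_{H^2} + \norm{v(t)-V(t)}_Y \le C_2\eps \qquad (0 \le t \le T_0).
\]
\end{theorem}

In Section~\ref{sec:result} we prove the general form of the result, \cite[Theorem~4.2]{GSS}, which covers $H^s$ for all real $s \ge 2$ and also bounds $\partial_t v$.

\begin{remark}
{\rm The obstacle is a factor $\eps^{-1}$ in front of the nonlinearity when \eqref{p2} is written as a first-order system. In \cite{GSS} it is removed by an integration by parts in the Duhamel formula for the rescaled errors. This yields two coupled nonlinear integral inequalities, which are closed by Gronwall's lemma, a continuity argument and the blow-up criterion for maximal solutions. None of these steps is needed below.}
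\end{remark}

We remove the factor $\eps^{-1}$ from the system itself. The unknown
\begin{equation} \label{z}
z = v - \Delta^{-1}|u|^2 + i\eps\,\partial_t v
\end{equation}
is the complex amplitude of the oscillator \eqref{p2} about its instantaneous rest position. In terms of $z$, equations \eqref{p1}--\eqref{p2} read
\begin{equation} \label{new}
\begin{aligned}
\partial_t u &= i\Delta u - i\big(\Delta^{-1}|u|^2 + \re z\big)u, \\
\partial_t z &= -i\eps^{-1} z + 2\Delta^{-1}\im(\ol{u}\Delta u).
\end{aligned}
\end{equation}
Now $\eps$ enters only through the phase $e^{-it/\eps}$, which changes no norm. Moreover, $(U, i\eps\,\partial_t V)$ solves \eqref{new} up to the residual $(0, i\eps\,\partial_t^2 V)$. The theorem thus reduces to the fact that an approximate fixed point of a contraction is close to a true one.

The closest earlier work, besides \cite{GSS}, is the abstract approximation theorem of Baumstark, Schneider, Schratz and Zimmermann \cite{BSSZ}, whose applications include the polaron. For its method we rely on the account in \cite[Section~1.3]{LLRS}, which groups it with \cite{GSS} as an argument by integration by parts. Subtracting the instantaneous field is an old idea. It is familiar from the subsonic limit of the Zakharov system \cite{SW,OT}, and it gives the reduced variables of Lampart, Le Treust, Rota Nodari and Sabin \cite{LLRS} for the Dirac--Klein--Gordon system. A linearized version appears in the remarks on normal forms in \cite[Section~5]{GSS}; see Section~\ref{sec:remarks}. The function spaces are those of \cite{GSS}, and the weighted norm in Lemma~\ref{lm:fix} is Bielecki's \cite{Bi}. Our contribution is the reduction of the theorem to \eqref{new} and its explicit approximate solution.

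Throughout, $s \ge 2$ and $I = [0,T_0]$ are fixed, and function spaces consist of complex-valued functions on $\R^3$. Intersections and products of spaces carry the sum norm. A prime denotes $\partial_t$, $\jap{\xi} = (1+|\xi|^2)^{1/2}$, and $C$ stands for constants depending only on $s$.

\section{Spaces and operators}

In this section we prove the two product estimates that we need. Let $C_0$ be the space of continuous functions vanishing at infinity. Potentials will lie in the Banach space
\[
Y = \{ v \in C_0 : \Delta v \in H^{s-2} \cap L^1 \}, \qquad \norm{v}_Y = \norm{v}_{L^\infty} + \norm{\Delta v}_{H^{s-2} \cap L^1},
\]
called $Y_{s-2}$ in \cite{GSS}. Note that $\norm{\re v}_Y, \norm{\im v}_Y \le \norm{v}_Y$.

\begin{lemma} \label{lm:prod}
For $g \in H^s$, $v \in Y$ and $f \in H^{s-2}$, we have $vg \in H^s$ and $\Delta^{-1}(fg) \in Y$, with
\begin{equation} \label{prod}
\norm{vg}_{H^s} \le C \norm{v}_Y \norm{g}_{H^s}, \qquad
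\norm{\Delta^{-1}(fg)}_Y \le C \norm{f}_{H^{s-2}} \norm{g}_{H^s}.
\end{equation}
\end{lemma}

\begin{proof}
Put $N(h) = \|\widehat{h}\|_{L^1} + \| |\xi|^s \widehat{h} \|_{L^2}$ and let $0 \le r \le s$. We have $\jap{\xi+\eta} \le 2\jap{\xi}\max\{1, |\eta|/\jap{\xi}\}$, hence
\[
\jap{\xi+\eta}^r \le 2^s \big( \jap{\xi}^r + \jap{\xi}^{r-s}|\eta|^s \big).
\]
Insert this into the convolution $\widehat{f} * \widehat{h}$. Young's inequality and then the Cauchy--Schwarz inequality, with $\jap{\xi}^{-s} \in L^2$, give
\begin{equation} \label{young}
\norm{fh}_{H^r} \le C \|\jap{\xi}^r \widehat{f}\,\|_{L^2} \|\widehat{h}\|_{L^1} + C \|\jap{\xi}^{r-s}\widehat{f}\,\|_{L^1} \| |\xi|^s \widehat{h} \|_{L^2} \le C \norm{f}_{H^r} N(h)
\end{equation}
whenever $f \in H^r$ and $N(h) < \infty$.

If $\rho \in H^{s-2} \cap L^1$, then $\widehat{\rho} \in L^\infty \cap L^2$, while $|\xi|^{-2} \in L^1 + L^2$. So $\widehat{v} = -\widehat{\rho}/|\xi|^2$ is integrable and defines a solution $v \in C_0$ of $\Delta v = \rho$. By the maximum principle it is the only one, namely $\Delta^{-1}\rho$. Thus every $v \in Y$ is of this form, and
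\begin{equation} \label{inv}
\norm{v}_{L^\infty} + N(v) \le C \norm{\Delta v}_{H^{s-2} \cap L^1}.
\end{equation}
The first bound in \eqref{prod} follows from \eqref{inv} and \eqref{young} with $r = s$. The second follows from \eqref{inv} and \eqref{young} with $r = s-2$, because $N(g) \le C\norm{g}_{H^s}$ and $\norm{fg}_{L^1} \le \norm{f}_{L^2}\norm{g}_{L^2}$.
\end{proof}

By the lemma, the real-valued potentials
\[
\Phi(u) = \Delta^{-1}|u|^2, \qquad J(u) = -2\Delta^{-1}\im(\ol{u}\Delta u)
\]
come from bounded $\R$-bilinear maps $H^s \times H^s \to Y$. Hence $\Phi, J \colon H^s \to Y$ are of class $C^1$ over $\R$ and Lipschitz on bounded sets.

\section{Transformation of the equations}

In this section we show that \eqref{p1}--\eqref{p2} is equivalent to \eqref{new}. A \emph{solution} of \eqref{p1}--\eqref{p2} on $I$, and likewise on a subinterval, is a pair
\[
u \in C(I,H^s) \cap C^1(I,H^{s-2}), \qquad v \in C^2(I,Y) \ \text{real-valued},
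\]
that satisfies the equations. By Duhamel's formula, these are exactly the mild solutions used in \cite{GSS}. Indeed, for $u, f \in C(I,H^s)$, the equation $u' = i\Delta u + f$ in $H^{s-2}$ and its integral form both say that $(e^{-it\Delta}u)' = e^{-it\Delta}f$, and \eqref{p2} is an ordinary differential equation in $Y$. Solutions of \eqref{choquard} are understood in the same way.

We begin with the continuity equation for the charge density.

\begin{lemma} \label{lm:cont}
Suppose $u \in C(I,H^s) \cap C^1(I,H^{s-2})$ solves \eqref{p1} with some real-valued $v \in C(I,Y)$. Then $\Phi(u) \in C^1(I,Y)$ and $\Phi(u)' = J(u)$.
\end{lemma}

\begin{proof}
We have
\[
\frac{\Phi(u(t+h)) - \Phi(u(t))}{h} = \re \Delta^{-1}\Big( \frac{u(t+h)-u(t)}{h} \cdot \ol{\big(u(t+h)+u(t)\big)} \Big).
\]
As $h \to 0$, the first factor converges in $H^{s-2}$ and the second in $H^s$. By \eqref{prod}, the quotient converges in $Y$ to $2\Delta^{-1}\re(u'\ol{u})$. This equals $J(u) \in C(I,Y)$, because $u'\ol{u} = i\ol{u}\Delta u - iv|u|^2$ and $v$ is real.
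\end{proof}

On $E = H^s \times Y$ define
\[
G_\eps(t)(u,z) = \big(e^{it\Delta}u,\ e^{-it/\eps}z\big), \qquad
F(u,z) = \big( -i(\Phi(u) + \re z)u,\ -J(u) \big).
\]
Then $G_\eps$ is a strongly continuous group of isometries. The map $F \colon E \to E$ is independent of $\eps$, and it is Lipschitz on bounded sets by Lemma~\ref{lm:prod}. For $\psi_0 \in E$ and $\psi \in C(I,E)$ put
\[
(\cT\psi)(t) = G_\eps(t)\psi_0 + \int_0^t G_\eps(t-r) F(\psi(r)) \,dr.
\]

\begin{proposition} \label{prop:equiv}
Let $u_0 \in H^s$, let $v_0, v_1 \in Y$ be real-valued, and put
\[
\psi_0 = \big(u_0,\ v_0 - \Phi(u_0) + i\eps v_1\big).
\]
Then \eqref{z} is a bijection between the solutions of \eqref{p1}--\eqref{p2} with $(u,v,v')(0) = (u_0,v_0,v_1)$ and the fixed points $\psi = (u,z)$ of $\cT$.
\end{proposition}

\begin{proof}
By Duhamel's formula, the fixed points of $\cT$ are the solutions of \eqref{new} with $\psi(0) = \psi_0$. Write $z = v - \Phi(u) + iw$ with real-valued $v, w \in C(I,Y)$. The first equation in \eqref{new} is then \eqref{p1}. If it holds, Lemma~\ref{lm:cont} applies, and the real and imaginary parts of the second equation are
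\[
v' - J(u) = \eps^{-1} w - J(u), \qquad w' = -\eps^{-1}\big(v - \Phi(u)\big).
\]
Together these say that $w = \eps v'$ and that $v \in C^2(I,Y)$ solves \eqref{p2}.
\end{proof}

\section{Approximation error and approximation result}

In this section we construct the fixed point of $\cT$ near the Choquard solution.

\subsection{Solvability and error estimate}

The next lemma is the usual Picard iteration, started at an approximate solution $\Psi$.

\begin{lemma} \label{lm:fix}
Let $L > 0$ be a Lipschitz constant of $F$ on the closed ball of radius $R+1$ about $0$, and put $K = 2e^{2LT_0}$. Suppose $\Psi \in C(I,E)$ satisfies
\[
\sup_I \norm{\Psi}_E \le R, \qquad \delta := \sup_I \norm{\cT\Psi - \Psi}_E \le 1/K.
\]
Then $\cT$ has a fixed point $\psi \in C(I,E)$ with $\sup_I \norm{\psi - \Psi}_E \le K\delta$. Every fixed point on a subinterval $[0,T]$ is a restriction of $\psi$.
\end{lemma}

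\begin{proof}
Give $C(I,E)$ the equivalent norm $\norm{\phi}_* = \sup_{t \in I} e^{-2Lt}\norm{\phi(t)}_E$, and let $B$ be the closed ball of radius $2\delta$ about $\Psi$. Each $\phi \in B$ satisfies $\sup_I\norm{\phi - \Psi}_E \le K\delta \le 1$. Hence, for $\phi_1, \phi_2 \in B$,
\[
\norm{\cT\phi_1 - \cT\phi_2}_* \le \sup_{t \in I} \int_0^t L e^{-2L(t-r)} \,dr \, \norm{\phi_1 - \phi_2}_* \le \tfrac12 \norm{\phi_1 - \phi_2}_*.
\]
In particular, $\norm{\cT\phi - \Psi}_* \le \frac12\norm{\phi - \Psi}_* + \delta \le 2\delta$ for $\phi \in B$. So $\cT$ is a contraction of $B$ into itself and has a fixed point there. Two fixed points on $[0,T]$ are both bounded, so the same estimate with a larger $L$ shows that they coincide.
\end{proof}

\subsection{Approximation result} \label{sec:result}

We measure the error by
\[
D(t) = \norm{u(t)-U(t)}_{H^s} + \norm{v(t)-V(t)}_Y + \eps\norm{v'(t)-V'(t)}_Y.
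\]

\begin{theorem} \label{thm:main}
Let $s \ge 2$, let $U \in C(I,H^{s+2})$ and $V$ solve \eqref{choquard}, and let $C_1 > 0$. There are $C_2, \eps_0 > 0$ with the following property. If $0 < \eps \le \eps_0$, and the initial data $(u,v,v')(0) \in H^s \times Y \times Y$, with $v(0)$ and $v'(0)$ real-valued, satisfy $D(0) \le C_1\eps$, then \eqref{p1}--\eqref{p2} has a unique maximal solution in $I$. It is defined on all of $I$, and
\[
D(t) \le C_2\eps \qquad (t \in I).
\]
\end{theorem}

\begin{proof}
Since $U' = i\Delta U - iVU \in C(I,H^s)$, we have $U \in C^1(I,H^s)$. By Lemma~\ref{lm:cont} and the chain rule, $V' = J(U) \in C^1(I,Y)$. Put $R = \sup_I (\norm{U}_{H^s} + \norm{V'}_Y)$, take $K$ from Lemma~\ref{lm:fix}, and let $M$ be a Lipschitz constant of $\Phi$ on the closed ball of radius $R+1$. Set
\[
A = (1+M)C_1 + T_0 \sup_I \norm{V''}_Y, \qquad \eps_0 = \min\{1, 1/(KA)\}.
\]
None of these constants depends on $\eps$. For $\eps \le \eps_0$ let
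\[
\Psi = (U,\ i\eps V'),
\]
so that $\sup_I \norm{\Psi}_E \le R$. If $\psi = (u,z)$ with $z$ as in \eqref{z}, then
\[
\psi - \Psi = \Big( u - U,\ (v-V) - \big(\Phi(u)-\Phi(U)\big) + i\eps(v'-V') \Big).
\]
Therefore, at any time at which $\norm{u-U}_{H^s} \le 1$,
\begin{equation} \label{compare}
\norm{\psi - \Psi}_E \le (1+M) D, \qquad D \le (2+M) \norm{\psi - \Psi}_E.
\end{equation}
The first bound applies to the initial value $\psi_0$ of Proposition~\ref{prop:equiv}, since $D(0) \le C_1\eps \le 1$.

As $i\eps V'$ is purely imaginary, $\Psi$ solves the first equation in \eqref{new} exactly. As $V' = J(U)$, the right-hand side of the second equation vanishes at $\Psi$, while its left-hand side is $i\eps V''$. Duhamel's formula gives
\[
(\cT\Psi - \Psi)(t) = G_\eps(t)\big(\psi_0 - \Psi(0)\big) - \int_0^t G_\eps(t-r)\big(0,\ i\eps V''(r)\big) \,dr,
\]
and so $\delta \le A\eps \le 1/K$. Lemma~\ref{lm:fix} and Proposition~\ref{prop:equiv} now yield a solution on $I$ that extends every other solution with the same data and satisfies $\sup_I \norm{\psi - \Psi}_E \le KA\eps \le 1$. By \eqref{compare}, the assertion holds with $C_2 = (2+M)KA$.
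\end{proof}

Theorem~\ref{thm:intro} is the case $s = 2$, because its hypotheses give $D(0) \le (2C_1 + \norm{V'(0)}_Y)\,\eps$.

\begin{remark}
{\rm As in \cite{GSS}, we have taken potentials that vanish at infinity. One may replace $C_0$ by $L^\infty$ in the definition of $Y$. By Liouville's theorem this only adds the constant functions to $Y$, so \eqref{prod} and all later arguments remain valid.}
\end{remark}

\section{Concluding remarks} \label{sec:remarks}

We close by comparing \eqref{z} with the related transformations mentioned in the introduction. In \cite[Section~5]{GSS}, the integration by parts is interpreted as a shift of the error variables by a term built from $\Delta^{-1}(U\ol{R_u} + \ol{U}R_u)$, where $R_u = (u-U)/\eps$. This expression is the derivative of $\Phi$ at $U$ in the direction $R_u$. Subtracting $\Phi(u)$ itself, before any error is formed, gives a closed autonomous system and makes the expansion in powers of the error unnecessary. In \cite{LLRS}, the reduced field solves a second-order equation whose source contains two time derivatives of the density. In \eqref{z} we shift $v$ but not $v'$. The unknown density is therefore differentiated only once, and the second derivative falls on the given function $V$ alone.

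Finally, the assumption $U \in C(I,H^{s+2})$ is needed only for the rate. If merely $U \in C(I,H^s)$, then $V' = J(U)$ is still continuous, and the choice $\Psi = (U,0)$ gives
\[
\delta \le \norm{\psi_0 - (U(0),0)}_E + \sup_{t \in I} \Big\| \int_0^t e^{ir/\eps} V'(r) \,dr \Big\|_Y.
\]
The last term tends to $0$ with $\eps$, as one sees by approximating $V'$ uniformly by step functions. The two choices of $\Psi$ differ by at most $\eps R$. Hence Lemma~\ref{lm:fix} and \eqref{compare} show that if $D(0) \to 0$ as $\eps \to 0$, then the solution exists on $I$ for small $\eps$ and $\sup_I D \to 0$.

\end{document}
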